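\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\face}{\mathfrak{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Perfect Security Beyond One Third}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group of $n\ge3$ players, with private channels and a broadcast channel, want to compute a common output from their private inputs. Up to $t$ of them may cheat arbitrarily, and no probability of error is tolerated. Every function can be computed when $t<n/3$. We determine what can be computed when $t\ge n/3$: a function has a perfectly secure protocol if and only if it is the outcome map of a game of perfect information in which every coalition of $\max(1,n-2t)$ players has inputs for all of its strategies. The same criterion holds for randomized functions with algebraic probabilities. In particular, an honest majority cannot in general flip an exactly fair coin, even with no bound on the number of rounds, and the only nonconstant Boolean functions that survive at $t\ge n/3$ are dictatorships. Together with the theorem of Kopp and Wiltshire-Gordon on robust coin flipping, this classifies, at every threshold, the common-output functionalities that have perfectly secure protocols of bounded length. The proof uses nonnegative matrices, convex geometry, and Gallai's theorem on colored complete graphs.
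\end{abstract}

\section{Introduction}

Alice, Bob and Carol need a fair coin, and one of them may be a cheat. If they have a referee, each hands the referee a random bit and the referee announces the sum modulo two. Kopp and Wiltshire-Gordon \cite{KW} showed that such a referee can produce a coin of any algebraic bias, exactly, and of no other bias.

Now send the referee home. The three may whisper to one another and may speak aloud, but they cannot speak at the same instant, so whoever reveals the last bit controls the sum. The standard remedy is to share the bits in advance and attach authentication tags \cite{RB}. A cheat must then guess a tag in order to lie, and the bias can be made as small as one likes. It never becomes zero. One might hope to remove it by penalizing wrong guesses just enough to offset lucky ones, perhaps over an unbounded number of rounds.

No such scheme exists. The coin is also no exception: the only public results that the three can compute without error are those they could have reached by taking turns making announcements. For larger groups the answer is slightly richer, and we find it exactly.

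\subsection{Preliminaries and Definitions}

There are $n\ge3$ players, and $1\le t<n$. A \textbf{functionality} $F$ assigns a probability distribution on a finite set $Y$ to each $x\in X_1\times\cdots\times X_n$, where the $X_i$ are finite. Player $i$ supplies $x_i$, and all players receive the same output. We write $F_y(x)$ for the probability of $y$, and we discard outputs that never occur. A coin flip is a functionality in which each $X_i$ is a single point.

A \textbf{protocol} runs in synchronous rounds over pairwise private channels and a broadcast channel. The messages of each round come from a finite set, which may depend on the round. Players may use private randomness with any real probabilities. The protocol is \textbf{bounded} if it has a fixed number of rounds. An adversary controls a coalition $T$, chosen in advance. It is computationally unlimited, may send anything, and is \emph{rushing}: it may read the messages sent to it in a round before it sends its own.

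We use the usual stand-alone definition of security \cite{canetti}. A \emph{simulator} chooses inputs $x_T$ at random, without seeing the honest inputs. An output $y$ is drawn from $F(x)$ and given to the simulator and to the honest players, and the simulator then writes a report. A protocol is \textbf{perfectly $t$-secure} for $F$ if every adversary with $|T|\le t$ has a simulator such that, for all inputs, the report and the honest outputs have the same joint distribution for the adversary as for the simulator. This includes the case $T=\emptyset$. It implies that the honest players halt and agree with probability one.

Extend $F$ multilinearly to \emph{mixed inputs}, that is, to distributions on the $X_i$. A mixed input of player $i$ determines a table of output distributions indexed by the inputs of the others. These tables form a polytope $P_i$, and $F$ descends to a multi-affine map on $P_1\times\cdots\times P_n$. An input is \textbf{extreme} if its table is a vertex of $P_i$. We call $F$ \textbf{algebraic} if $F_y(x)$ is an algebraic number whenever every $x_i$ is extreme. Deterministic functions are algebraic, as are functionalities with rational probabilities.

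A \emph{game tree} is a finite rooted binary tree in which each internal node is owned by a player and the leaves are the elements of $Y$, each appearing exactly once. A \emph{pure strategy} for a coalition chooses a child at every node owned by one of its members.

\begin{defn}
The functionality $F$ is a \textbf{game} if there is a game tree, and for each input $x_i$ a distribution on the pure strategies of player $i$, such that $F(x)$ is the distribution of the leaf reached when the players draw their strategies independently. A coalition $T$ is \textbf{free} in this game if, for each pure strategy $\sigma$ of $T$, there are inputs $x_T$ that lead with certainty to the same leaf as $\sigma$ against every pure strategy of the other players.
\end{defn}

\subsection{Results}

\begin{thm}\label{main}
Let $k=\max(1,n-2t)$.
\begin{enumerate}
\item[(a)] If $t\ge n/3$ and $F$ has a perfectly $t$-secure protocol, bounded or not, then $F$ is a game in which every coalition of $k$ players is free.
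\item[(b)] $F$ has a bounded perfectly $t$-secure protocol if and only if $F$ is algebraic and either $t<n/3$, or $F$ is a game in which every coalition of $k$ players is free.
\end{enumerate}
\end{thm}

Three consequences are proved in Section \ref{apps}. When $t\ge n/3$, no coin of bias strictly between $0$ and $1$ can be flipped exactly. In the same range, a functionality with two outputs can be computed only if a single player dictates the output. Finally, each integer $t$ with $n/3\le t\le (n-2)/2$ is the exact threshold of some function, whereas perfect security for one $t\ge (n-1)/2$ implies it for all $t$.

For algebraic $F$ the theorem is a complete answer with or without a bound on the rounds. The same is true for all $F$ when $t\ge n/3$ and $k=1$, since the extreme inputs of a game with free players act as pure strategies. We do not classify unbounded protocols for non-algebraic $F$ in the remaining cases, and we do not treat functionalities that give different outputs to different players.

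\subsection{Earlier work on the one-third threshold}

Ben-Or, Goldwasser and Wigderson \cite{BGW} computed every function with perfect security for $t<n/3$. Rabin and Ben-Or \cite{RB} reached $t<n/2$ using broadcast, at the price of a small error. It is classical that the error cannot be avoided for \emph{some} functions when $t\ge n/3$; see \cite{HM,CDN}. We know of no earlier determination of which functions these are, and no earlier proof that coin flipping is one of them. Cleve's lower bound \cite{cleve} requires $t\ge n/2$.

Several neighboring models have been classified. For two players, decomposition into a tree characterizes passive security \cite{kush}, and a further closure condition on the inputs characterizes active security \cite{KMR,MPR}. That condition is the two-player ancestor of freeness. Perfect two-party computation with correlated randomness is studied in \cite{ANOPP}. Closest in form to Theorem \ref{main} is the result of Cohen, Haitner, Omri and Rotem \cite{CHOR}, who classify common-output functionalities for $t\ge n/3$ when a small error is allowed and there is \emph{no} broadcast channel. The number $\max(1,n-2t)$ appears there too, and for the same reason: it is the smallest possible part when the players are divided into three coalitions.

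Their proof builds on that of Fischer, Lynch and Merritt \cite{FLM} by connecting many copies of three players in a ring. A broadcast channel defeats that construction, because the copies would make conflicting announcements. Our matrix products can be read as chains of copies \emph{conditioned} on all making the same announcements. This event is very unlikely, which is why the method says nothing against \cite{RB}, but perfect security constrains unlikely events as well.

Recovering a game tree from a colored complete graph is an idea of Gurvich \cite{gurvich}. The role of algebraic numbers in Theorem \ref{main}(b) comes entirely from \cite{KW}, and the case $t<n/3$ is a short deduction from \cite{BGW,KW}. The outside results we use are stated in Appendix \ref{quoted}.

\section{Three players}\label{three}

In this section $n=3$ and $t=1$, and we fix a perfectly secure protocol for $F$. We will show that $F$ is a game in which each player is free. Subscripts are read modulo three, and the letters $a,b,c$ denote inputs of players $1,2,3$. Statements made for particular players hold for every permutation of the players.

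\subsection{Restatement using linear algebra}

Divide each round into \emph{steps}, in a fixed order, so that one message is sent on one channel at each step. Honest players read their messages only when the round ends. A cheat in this step-by-step protocol is a rushing adversary for the original one, so security is preserved.

Fix a time and the list $\tau$ of messages broadcast so far. The \emph{record} of a link is the list of private messages exchanged on it so far; there are finitely many possibilities. A \emph{view} of a player consists of $\tau$ and the records of its two links. A \emph{strategy} $\sigma$ in the protocol is any randomized rule for choosing a player's messages. Let $p_\sigma(v)$ be the probability that $\sigma$ sends the outgoing messages of the view $v$ when it is fed the incoming ones. We say that $\sigma$ \textbf{allows} $v$ if $p_\sigma(v)>0$. Its conditional behavior from then on is its \emph{continuation} at $v$.

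For the honest strategy of player $i$ with mixed input $x$, arrange these probabilities in a nonnegative matrix $W_i^x$. The rows are the records of the link $\{i-1,i\}$, the columns are the records of the link $\{i,i+1\}$, and $\tau$ is left out of the notation. A step at which $i$ is not the sender does not change the entries of $W_i^x$; at most it duplicates rows or columns.

The players' random choices are independent. So if player $1$ uses $\sigma$ against honest players, its view is $v=(\tau,e,g)$ with probability $p_\sigma(v)L_v(b,c)$, where
\be
L_v(b,c)=(W_2^bW_3^c)(g,e).
\ee
Here $e$ is the record of $\{3,1\}$ and $g$ is the record of $\{1,2\}$. The \emph{outcome} is the common output of the two honest players. The \textbf{effect} of $\sigma$ is the table of outcome distributions indexed by $(b,c)$. The honest strategy with input $a$ has effect $a\in P_1$.

\begin{lem}\label{sim}
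The effect of any strategy of player $1$ lies in $P_1$. If it lies in a face $\face$ of $P_1$, then for each view $v$ and output $y$, the function $(b,c)\mapsto\Pr[\text{view }v,\text{ outcome }y]$ is a nonnegative combination of the functions $F_y(a,\cdot,\cdot)$ with $a\in\face$.
\end{lem}
\begin{proof}
Let the adversary report its view at the time in question. Suppose its simulator submits $a$ with probability $\mu(a)$ and, on receiving $y$, reports $v$ with probability $\kappa(v\mid a,y)$. The function is then $\sum_a\mu(a)\kappa(v\mid a,y)F_y(a,\cdot,\cdot)$. The effect is the mixture $\mu$, and if a mixture lies in a face, so does every point of its support.
\end{proof}

\subsection{Cutting a link}

Player $i$ \textbf{cuts} the link $\{i,j\}$, with input $x$, as follows. It runs the honest program on $x$, but it feeds the program uniformly random messages in place of those from $j$, and it sends $j$ uniformly random messages in place of those from the program.

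\begin{lem}\label{twist}
There are affine maps $\nu_{ij}:P_i\to P_i$ such that cutting $\{i,j\}$ with input $x$ has effect $\nu_{ij}x$. They satisfy
\be\label{move}
F(\nu_{13}a,b,c)=F(a,b,\nu_{31}c),
\ee
and $\nu_{12}$ commutes with $\nu_{13}$.
\end{lem}
\begin{proof}
The three programs run in the same way whether player $1$ or player $3$ cuts $\{1,3\}$. Let $Q(a,b,c)$ be the distribution of the output of player $2$. By Lemma \ref{sim}, it equals both $F(a',b,c)$ and $F(a,b,c')$, where $a'\in P_1$ depends only on $a$ and $c'\in P_3$ depends only on $c$. The second expression shows that $a'$ is an affine function of the point $a\in P_1$. This gives the maps and \eqref{move}. By \eqref{move} and its analogue for $\{1,2\}$, both $F(\nu_{12}\nu_{13}a,b,c)$ and $F(\nu_{13}\nu_{12}a,b,c)$ equal $F(a,\nu_{21}b,\nu_{31}c)$.
\end{proof}

Call the link $\{i,j\}$ \textbf{twisted} if cutting it changes the output distribution for some inputs. Equivalently $\nu_{ij}$ is not the identity, and equivalently $\nu_{ji}$ is not.

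A record of a link at $i$ is \textbf{possible} for $i$ with input $x$ if the corresponding row or column of $W_i^x$ is nonzero. The next lemma is the reason that perfect security is so restrictive.

\begin{lem}[Switching lemma]\label{switch}
Suppose a record of one link is possible for player $i$ with input $x$. Then cutting the other link at $i$, with input $x$, allows every view of $i$ that contains $\tau$ and this record. During an execution, the current record can cease to be possible for $i$ with input $x$ only at a step where $i$ is the sender.
\end{lem}
\begin{proof}
Some record of the other link makes the honest program behave as required with positive probability. With positive probability, the random messages fed to the program are the ones in that record, and the random messages sent out are the ones in the given view. The second statement holds because other players' steps do not change the entries of $W_i^x$.
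\end{proof}

We need a little convex geometry. Since $\nu_{ij}$ maps a polytope into itself, the averages $\frac1N\sum_{m<N}\nu_{ij}^m$ converge to an affine retraction $E_{ij}$ onto its fixed points. The maps $E_{ij}$ also satisfy \eqref{move}. The commuting product $E_i=E_{i,i+1}E_{i,i-1}$ retracts $P_i$ onto the nonempty polytope $\Fix_i$ of points fixed by both $\nu_{i,i+1}$ and $\nu_{i,i-1}$.

Let $\bar a$ be a vertex of $\Fix_i$, and let $\face(\bar a)$ be the smallest face of $P_i$ containing it. For each $a\in\face(\bar a)$ we can write
\be\label{interior}
\bar a=\varepsilon a+(1-\varepsilon)a',\qquad 0<\varepsilon<1,\quad a'\in P_i.
\ee
Applying $\nu_{ij}$ to \eqref{interior} shows that $\nu_{ij}$ maps $\face(\bar a)$ into itself. Applying $E_i$ shows that $E_ia=\bar a$.

\subsection{No coin can be flipped}

The following proposition is the heart of the paper. A reader interested only in coins may take each $P_i$ to be a point, in which case every strategy is ``tame'' in the sense used below.

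\begin{prop}\label{nocoin}
If $\bar a_i$ is a vertex of $\Fix_i$ for $i=1,2,3$, then $F(\bar a_1,\bar a_2,\bar a_3)$ is a point mass.
\end{prop}
\begin{proof}
Privacy plays no part in this proof. We use only that the honest players halt and agree, that effects lie in the $P_i$, and that honest and cutting strategies have the effects described above.

\emph{Making the outcome public.} After each round, add steps in which every player broadcasts its output if it has produced one. The honest programs ignore these announcements. There are only countably many possibilities for the honest announcements, so an adversary in the old protocol can guess them with positive probability. Hence the honest players still halt and agree with probability one. A new strategy has the same effect as the old strategy that pretends no honest output is ever announced, because the first honest output settles the outcome. So the properties we need are preserved.

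Give each player $i$ a mixed input representing $\bar a_i$, and write $W_i$ for the resulting matrices. Choose $y$ with $\alpha=F_y(\bar a_1,\bar a_2,\bar a_3)>0$. Let $\lambda=1-\alpha$ if the outcome is $y$, and $\lambda=-\alpha$ otherwise. Call a strategy of player $i$ \emph{tame} if its effect lies in $\face(\bar a_i)$. Cutting either link with input $\bar a_i$ is tame. Every tame strategy gives $\mathbb E\lambda=0$, because for $a\in\face(\bar a_1)$,
\be
F(a,\bar a_2,\bar a_3)=F(a,E_{21}\bar a_2,E_{31}\bar a_3)=F(E_1a,\bar a_2,\bar a_3)=F(\bar a_1,\bar a_2,\bar a_3).
\ee

\emph{The value of a view.} Call a continuation at $v$ tame if it belongs to a tame strategy that allows $v$. If a tame continuation is a finite mixture with positive weights, each component is tame, since $\face(\bar a_i)$ is a face. For a view $v=(\tau,e,g)$ of player $i$ that has a tame continuation, put
\be\label{value}
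D_i(g,e)=\sum_h W_{i+1}(g,h)\,W_{i+2}(h,e)\;\mathbb E[\lambda\mid \tau,g,h,e],
\ee
where $i$ uses that continuation and the others continue honestly. Put $D_i(g,e)=0$ for all other views.

This does not depend on the tame continuation. Indeed, let $\sigma$ and $\sigma'$ be tame strategies allowing $v$, with $p=p_\sigma(v)$ and $p'=p_{\sigma'}(v)$. Exchange their continuations at $v$. The two effects change by $p\delta$ and $-p'\delta$ for a common table $\delta$, so their average with weights proportional to $p'$ and $p$ is unchanged. That average lies in the face, so both new strategies are tame. Thus $\mathbb E\lambda=0$ both before and after the change in $\sigma$, and the two values of \eqref{value} agree.

\emph{A commutation relation.} We claim that
\be\label{commute}
W_iD_i=D_{i+2}W_{i+2}.
\ee
Start the honest programs of $i$, $i+1$, $i+2$ from views with records $(e',g)$, $(g,h)$, $(h,e)$, each of positive weight, and let them continue with the link $\{i+2,i\}$ cut. We do not require $e=e'$. Let $G(e',g,h,e)$ be the expectation of $\lambda$, judged by the output of $i+1$, and consider
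\be\label{path}
\sum_{g,h}W_i(e',g)\,W_{i+1}(g,h)\,W_{i+2}(h,e)\,G(e',g,h,e).
\ee
First regard $i$ as the cheat, with true view $(\tau,e,g)$. By Lemma \ref{switch}, the cutting strategy allows this view, and running the program from $(e',g)$ is one component of its continuation. That component is tame, so the sum over $h$ gives $D_i(g,e)$, and \eqref{path} equals $(W_iD_i)(e',e)$. Now regard $i+2$ as the cheat, with true view $(\tau,h,e')$. In the same way \eqref{path} equals $(D_{i+2}W_{i+2})(e',e)$. This proves \eqref{commute}.

\emph{An invariant.} Follow a finite honest execution, of positive probability, that ends with all three players having announced $y$. At a given moment, call player $i$ \emph{balanced} if there is a row vector $\ell\ge0$, indexed by the records of $\{i,i+1\}$ and positive at the actual record, such that
\be
(\ell D_i)(e)=0\quad\text{whenever row $e$ of $W_i$ is nonzero.}
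\ee
At the start, each $D_i$ is the $1\times1$ zero matrix, so everyone is balanced.

If $i$ is balanced, so is $i+1$. The vector $\ell W_{i+1}$ is nonnegative and positive at the actual record, and \eqref{commute} gives
\be
(\ell W_{i+1})D_{i+1}=\ell D_iW_i=0.
\ee

If $i$ is balanced and sends the next message, then $i$ remains balanced. To see this, suppose that row $e$ of the new $W_i$ is nonzero. Then the row it came from was nonzero. By Lemma \ref{switch}, each new view containing $e$ is allowed by a tame strategy. ``Send the last message of this view, then follow that strategy'' is a tame continuation at the preceding view. So the new view and the preceding view have the same value \eqref{value}. We may therefore keep $\ell$. If the message was sent on $\{i,i+1\}$, we append the actual message to each record indexing $\ell$, and give all other records weight zero.

Hence all three players are balanced at every moment. At the end, the announcements in $\tau$ force $\lambda=1-\alpha$ in every nonzero term of \eqref{value}. For the actual record $e$ of $\{3,1\}$ we get
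\be
0=(\ell D_1)(e)=(1-\alpha)\,(\ell W_2W_3)(e).
\ee
The actual execution makes the last factor positive, so $\alpha=1$.
\end{proof}

\subsection{No link is twisted}

\begin{prop}\label{rigid}
Every $\nu_{ij}$ is the identity. Consequently, $F(a,b,c)$ is a point mass whenever $a,b,c$ are extreme.
\end{prop}
\begin{proof}
The second statement follows from the first and Proposition \ref{nocoin}. For the first, suppose there is a counterexample, and choose a functionality and protocol with the smallest positive number of twisted links.

\emph{Step 1: if $\{1,3\}$ is twisted, then $E_1=E_{13}$ and $E_3=E_{31}$.} Modify the protocol so that players $1$ and $3$ first replace their inputs by samples from mixed inputs representing $E_{13}a$ and $E_{31}c$. The old simulators show that the new protocol is perfectly secure for
\be
F'(a,b,c)=F(E_{13}a,b,c)=F(a,b,E_{31}c)=F(E_{13}a,b,E_{31}c).
\ee
In the new protocol $\{1,3\}$ is untwisted, and every link that was untwisted remains so. By minimality no link is twisted. For the link $\{1,2\}$ this says that $F(\nu_{12}E_{13}a,b,c)=F(E_{13}a,b,c)$. So $\nu_{12}E_{13}=E_{13}$, and hence $E_1=E_{13}$. The other equation is symmetric.

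Let $R_i$ be the union of the faces $\face(\bar a)$ over the vertices $\bar a$ of $\Fix_i$. Let $K_y$ be the cone generated by the functions $F_y(a',\cdot,\cdot)$ with $a'\in R_1$. It is finitely generated, hence closed.

\emph{Step 2: $F_y(a,\cdot,\cdot)\in K_y$ for every input $a$, and similarly for players $2$ and $3$.} If neither link at player $1$ is twisted, then $R_1$ contains every vertex of $P_1$, and the claim is clear. So assume $\{1,3\}$ is twisted. Follow an honest execution on any inputs $(a,b,c)$, and consider two assertions about the current record of $\{1,3\}$:
\begin{enumerate}
\item[(i)] it is possible for player $1$ with some input in $R_1$;
\item[(ii)] it is possible for player $3$ with some input in $R_3$.
\end{enumerate}
Assume (i), and let $v$ be the view of player $1$. Since $\nu_{12}R_1\subseteq R_1$, Lemma \ref{switch} gives a strategy $\sigma_v$ that allows $v$ and has its effect in $R_1$. By Lemma \ref{sim}, $L_v$ is a combination, with positive coefficients, of functions $F_z(a',\cdot,\cdot)$ with $a'\in R_1$ and $z\in Y$. One of them is positive at the actual $(b,c)$. By \eqref{interior} and Step 1,
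\be
0<F_z(E_1a',b,c)=F_z(a',b,E_3c).
\ee
The point $E_3c$ is a mixture of vertices of $\Fix_3$. Hence $L_v(b,c')>0$ for some $c'\in R_3$, which gives (ii). By symmetry, (ii) implies (i). Both hold at the start, and by Lemma \ref{switch} no single step destroys both. So both always hold.

Now let player $1$ behave honestly with input $a$ until time $s$, and then use the continuation of $\sigma_v$ at its view $v$. By Lemma \ref{sim}, each $v$ contributes an element of $K_y$ to the probability of the outcome $y$, regarded as a function of $(b,c)$. This probability differs from $F_y(a,b,c)$ by at most the chance that player $2$ has no output at time $s$. Letting $s\to\infty$ finishes Step 2.

\emph{Step 3.} Let $a\in\face(\bar a)\subseteq R_1$. By Proposition \ref{nocoin} and \eqref{interior}, $F$ is a constant point mass on each product $\face(\bar a)\times\face(\bar b)\times\face(\bar c)$. Hence
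\be
F_y(a,b,c)=F_y(\bar a,b,c)\qquad\text{for all }b\in R_2,\ c\in R_3.
\ee
Step 2 for player $2$ extends this equation to all $b$, and Step 2 for player $3$ then extends it to all $c$. So $a=\bar a$. In other words, every point of $R_1$ is fixed. By \eqref{move}, we have $F_y(a,b,\nu_{31}c)=F_y(a,b,c)$ for $a\in R_1$, and Step 2 extends this to all $a$. So $\{1,3\}$ is not twisted. The same argument applies to every link, which is a contradiction.
\end{proof}

\subsection{Finding the tree}

Choose one input for each vertex of $P_1$, $P_2$ and $P_3$, forming sets $A$, $B$ and $C$. By Proposition \ref{rigid}, $F$ restricts to a surjective function $f:A\times B\times C\to Y$. All inputs in this subsection come from these sets, and all executions have positive probability.

Say that player $1$ \textbf{can claim} $a$ at a view if one of the two records in the view is possible for it with input $a$. By Lemma \ref{switch} and Proposition \ref{rigid}, the view is then allowed by a strategy whose effect is $a$.

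\begin{lem}\label{claim}
Suppose player $1$ can claim $a'$ at the view $v$.
\begin{enumerate}
\item[(a)] $L_v(b,c)$ depends only on $f(a',b,c)$.
\item[(b)] If $v$ occurs in an honest execution on $(a,b,c)$ after all outputs have been produced, then $f(a',b,c)=f(a,b,c)$.
\item[(c)] Suppose player $1$ can also claim $a$, and $L_v(b,c)>0$. Then there is $a''\in A$ such that $f(a'',\cdot,\cdot)$ agrees with $f(a,\cdot,\cdot)$ at $(b,c)$, agrees with $f(a',\cdot,\cdot)$ wherever $L_v=0$, and agrees with one of the two at every point.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is Lemma \ref{sim} for the face $\{a'\}$. For (b), the same execution of players $2$ and $3$ has positive probability against a strategy with effect $a'$. For (c), take strategies $\sigma$ and $\sigma'$ that allow $v$ and have effects $a$ and $a'$. Follow $\sigma'$, but change to the continuation of $\sigma$ on reaching $v$. The outcome is $f(a,\cdot,\cdot)$ if $v$ is reached and $f(a',\cdot,\cdot)$ if it is not. The effect of this strategy is a mixture of vertices, and one of them gives the output $f(a,b,c)$ at $(b,c)$. Take that vertex for $a''$.
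\end{proof}

A \emph{box} is a set $A'\times B'\times C'$, and its three factors are its \emph{sides}.

\begin{lem}\label{boxes}
Every fiber of $f$ is a box. Any two distinct fibers have disjoint sides for exactly one player.
\end{lem}
\begin{proof}
Fix two triples $(a,b,c)$ and $(a',b',c')$. A \emph{hybrid} for player $1$ is an input $a''$ with
\be
f(a'',b,c)=f(a,b,c)\quad\text{and}\quad f(a'',b',c')=f(a',b',c').
\ee
We show that player $1$ or player $3$ has a hybrid. Follow an honest execution on $(a,b,c)$. At first the record of $\{1,3\}$ is possible for player $1$ with $a'$ and for player $3$ with $c'$. If both properties last until the end, then $a'$ is a hybrid by Lemma \ref{claim}(b). Otherwise one fails strictly before the other, say the one for player $3$. At that moment player $1$ can claim both $a$ and $a'$, and its view has $L_v(b',c')=0<L_v(b,c)$. Lemma \ref{claim}(c) supplies a hybrid. By symmetry, at least two of the three players have hybrids.

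Next suppose that $(a,b,c)$ and $(a,b',c')$ lie in one fiber. At the end of an honest execution on $(a,b,c)$, Lemma \ref{claim}(a) gives $L_v(b',c')>0$ for the view of player $1$. So player $3$ can claim $c'$, and $(a,b,c')$ is in the fiber by Lemma \ref{claim}(b). Thus two points of a fiber that share one coordinate may exchange either of the others.

Now let $(a,b,c)$ and $(a',b',c')$ be any two points of a fiber, and say player $1$ has a hybrid $a''$. The fiber contains $(a'',b,c)$ and $(a'',b',c')$. Successive exchanges put
\[
(a'',b',c),\quad (a,b',c),\quad (a',b',c),\quad (a',b,c)
\]
in the fiber, and symmetrically $(a,b,c')$. So any one coordinate of the first point may be replaced by that of the second, and the fiber is a box.

Two distinct fibers are disjoint boxes, so they have disjoint sides for some player. Take a point in each. A hybrid lies in that player's side of both boxes, so the sides meet for the other two players.
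\end{proof}

Call a box \textbf{closed} if it is a nonempty union of fibers.

\begin{lem}\label{split}
A closed box containing more than one fiber can be divided into two closed boxes by dividing one of its sides.
\end{lem}
\begin{proof}
Suppose $A'\times B'\times C'$ is closed and cannot be divided. Follow an honest execution on inputs in this box. Call the pair $(1,2)$ \emph{uncommitted} if there is a row vector $\ell\ge0$, positive at the actual record of $\{3,1\}$, such that $\ell W_1^a$ and $\ell W_1^aW_2^b$ do not depend on $(a,b)\in A'\times B'$. Define this for $(2,3)$ and $(3,1)$ by cyclic symmetry.

Suppose $(1,2)$ is uncommitted, and put $\ell'=\ell W_1^a$. This vector is positive at the actual record. Fix a record $e$ of $\{3,1\}$ and consider
\be
m(c)=(\ell'W_2^bW_3^c)(e)=\sum_g\ell'(g)\,L_{(\tau,e,g)}(b,c),\qquad c\in C',
\ee
which does not depend on $b\in B'$. Every $g$ with $\ell'(g)>0$ is possible for player $1$ with every $a\in A'$. By Lemma \ref{claim}(a), $m$ is constant on the third side of each fiber in our box. If $m$ were not constant on $C'$, one of its level sets would divide the box. So $m$ is constant, and $\ell'$ shows that $(2,3)$ is uncommitted.

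All three pairs are uncommitted at the start. A message from one player leaves the pair formed by the other two uncommitted, since the entries of their matrices do not change. (If necessary, append the actual message to the records indexing $\ell$.) So all three pairs are always uncommitted. At the end of the execution, each player can therefore claim every input in its side of the box. By Lemmas \ref{claim}(b) and \ref{boxes}, the box is a single fiber.
\end{proof}

\begin{lem}\label{splice}
Suppose a closed box is divided into the closed boxes $A'\times B'\times C_1$ and $A'\times B'\times C_2$. For any $a,a'\in A'$ there is $a''\in A'$ that gives the same outputs as $a$ on $B'\times C_1$ and the same outputs as $a'$ on $B'\times C_2$.
\end{lem}
\begin{proof}
Fix $(b,c)\in B'\times C_1$, and follow an honest execution on $(a,b,c)$.

Suppose that at some moment the record of $\{1,3\}$ is possible for player $3$ with some $c'\in C_2$. Let $w$ be the view of player $3$. By Lemma \ref{claim}(a), $L_w$ depends only on $f(\cdot,\cdot,c)$, and it also depends only on $f(\cdot,\cdot,c')$. Take any $(a_1,b_1)$ and $(a_2,b_2)$ in $A'\times B'$. The fibers through $(a_1,b_1,c)$ and $(a_2,b_2,c')$ have disjoint third sides. By Lemma \ref{boxes}, their first sides share some $a_0$ and their second sides share some $b_0$. Therefore
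\be
L_w(a_1,b_1)=L_w(a_0,b_0)=L_w(a_2,b_2).
\ee
So $L_w$ is a positive constant on $A'\times B'$, and the record is possible for player $1$ with every input in $A'$.

Our supposition holds at the start and, by Lemma \ref{claim}(b), fails at the end. It first fails at a step where player $3$ is the sender. Just after that step, player $1$ can still claim every input in $A'$, and its view has $L_v=0$ on $B'\times C_2$. Lemma \ref{claim}(c) gives an input that agrees with $a'$ on $B'\times C_2$, and agrees with $a$ at $(b,c)$ and wherever $a'$ already did. It lies in $A'$ because the box is closed. Replace $a'$ by this input, and repeat for each $(b,c)\in B'\times C_1$.
\end{proof}

\begin{thm}\label{threeplayers}
A three-player functionality with a perfectly $1$-secure protocol is a game in which every player is free.
\end{thm}
\begin{proof}
Apply Lemma \ref{split} repeatedly, starting from $A\times B\times C$. This gives a binary tree of closed boxes whose leaves are the fibers. Each node is owned by the player whose side is divided there. An input in $A$, $B$ or $C$ is assigned a pure strategy that moves to the part containing that input, whenever there is one. Any other input is a mixture of vertices, and is assigned the corresponding mixture of strategies. So $F$ is a game.

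Let $\sigma$ be a pure strategy of player $1$. We claim that for each node $A'\times B'\times C'$, some $a\in A'$ gives the same outputs on $B'\times C'$ as playing $\sigma$ from that node. This is clear at a leaf. At a node of player $1$, use the input for the child that $\sigma$ chooses. At any other node, combine the inputs for the two children by Lemma \ref{splice}. Every leaf consistent with $\sigma$ is reached by $\sigma$ against some $(b,c)$, so the input obtained at the root is consistent with all these leaves. It therefore acts as $\sigma$ does against every strategy of the others.
\end{proof}

\section{Any number of players}

In a game, the \textbf{weight} $\rho_i(u\mid x_i)$ of a node $u$ is the probability that the strategy drawn for $x_i$ makes all of player $i$'s moves on the path to $u$. Then $F_y=\prod_i\rho_i(y\mid\cdot)$. A coalition $T$ is free exactly when, for each of its pure strategies, some $x_T$ gives weight one to all the leaves consistent with that strategy.

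Two leaves \emph{fork} at their last common ancestor. We will use the following description of strategies:
\begin{quote}
$(*)$ The sets of leaves consistent with pure strategies of $T$ are the maximal sets in which no two leaves fork at a node of $T$.
\end{quote}
Indeed, a set with no such fork is consistent with some strategy, and the leaves consistent with a strategy have no such fork. Any other leaf departs from the strategy at a first node of $T$, and there it forks with a consistent leaf.

\subsection{What can't be done}

\begin{prop}\label{necessary}
If $t\ge n/3$ and $F$ has a perfectly $t$-secure protocol, then $F$ is a game in which every coalition of $k=\max(1,n-2t)$ players is free.
\end{prop}
\begin{proof}
Call a partition of the players \emph{admissible} if it has three nonempty parts, each of size at most $t$. Any three players lie in different parts of some admissible partition, and any $k$ players form a part of one. Merging each part into a single player gives a perfectly $1$-secure three-player protocol. So Theorem \ref{threeplayers} gives a game with three free players for each admissible partition. We must combine these games.

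\emph{Weights.} Each nonzero function $F_y$ factors across every admissible partition, and hence across their common refinement, which is the partition into single players. Freeness shows that the weight of $y$ for each part has maximum one. So
\be
F_y(x)=\prod_i\rho_i(y\mid x_i),\qquad \max_{x_i}\rho_i(y\mid x_i)=1,
\ee
for unique nonnegative functions $\rho_i$. The weight of $y$ for a part $T$ is $\rho_T=\prod_{i\in T}\rho_i$.

\emph{Colors.} Say that player $i$ \emph{separates} two distinct outputs $y,y'$ if no $x_i$ has $\rho_i(y\mid x_i)=\rho_i(y'\mid x_i)=1$. Consider one of the three-player games. The part that owns the fork of $y$ and $y'$ cannot give both leaves weight one. Each of the other parts can, because it is free. So exactly one part contains a separating player. Since any two players can be put in different parts, exactly one player separates $y$ and $y'$. Color the pair $\{y,y'\}$ with this player.

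No triangle has three different colors. Otherwise we could put the three colors in different parts; but among three leaves of a binary tree, two of the three pairs fork at the same node.

Every set $S$ of two or more outputs can be divided into two nonempty sets with all crossing pairs of one color. To see this, use Gallai's Theorem \ref{gallai} to partition $S$ into blocks, and pick one output from each block. At most two colors occur among these representatives. If there are two, choose an admissible partition that puts them in different parts; otherwise choose any. In the corresponding tree, the last common ancestor of the representatives divides them into two sets. All crossing pairs have colors in the part owning that node, so they have the same color. Divide the blocks in the same way.

Dividing $Y$ repeatedly gives an $n$-player game tree $\TT$ in which the fork of each pair is owned by the color of the pair.

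\emph{Strategies.} Let $T$ be a part of an admissible partition. By $(*)$, the pure strategies of $T$ have the same leaf sets in $\TT$ as in the three-player tree. So for each $x_T$, the numbers $\rho_T(y\mid x_T)$ are the leaf weights of a mixture of pure strategies of $T$ in $\TT$, and every pure strategy arises from some $x_T$. Use this mixture to extend $\rho_T$ to the internal nodes of $\TT$. Each function $\rho_T(u)=\rho_T(u\mid\cdot)$ has maximum one, and $\rho_T(\mathrm{root})=1$. If $u$ has children $u',u''$, then
\be\label{flow}
\begin{aligned}
\rho_T(u)&=\rho_T(u')+\rho_T(u'')&&\text{if $T$ owns $u$,}\\
\rho_T(u)&=\rho_T(u')=\rho_T(u'')&&\text{otherwise.}
\end{aligned}
\ee

We now define functions $\rho_j(u)$ of $x_j$, with maximum one, such that $\rho_T(u)=\prod_{j\in T}\rho_j(u)$ for all parts $T$. We have them at the leaves, and work upward. Let $i$ own $u$. Each $j\ne i$ lies in a part not containing $i$. By \eqref{flow} and the uniqueness of normalized factors, $\rho_j(u')=\rho_j(u'')$. Call this common function $\rho_j(u)$, and put $\rho_i(u)=\rho_i(u')+\rho_i(u'')$. The product formula at $u$ follows from \eqref{flow}, and it shows that $\rho_i(u)$ has maximum one.

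At the root, every $\rho_j$ is identically one. Assign to $x_i$ the random strategy that, independently at each node $u$ of player $i$, moves to $u'$ with probability $\rho_i(u'\mid x_i)/\rho_i(u\mid x_i)$, or arbitrarily if the denominator vanishes. Its weights are the $\rho_i$. So $F$ is a game on $\TT$, and every part of an admissible partition is free.
\end{proof}

\begin{rmk}\label{intrinsic}
Suppose $F$ is presented as a game in which all coalitions of some fixed size $m$ are free, where $1\le m<n$. Then the weights of the leaves are the normalized factors of $F$, and each fork is owned by the unique separating player. By $(*)$, any two such presentations have the same free coalitions, even if they use different values of $m$.
\end{rmk}

\begin{prop}\label{algebraic}
If $F$ has a bounded perfectly $1$-secure protocol, then $F$ is algebraic.
\end{prop}
\begin{proof}
Fix extreme inputs $x$. The honest behavior of player $i$ amounts to drawing a deterministic strategy $r_i$ from a finite distribution. As in Lemma \ref{sim}, each $r_i$ has an effect in $P_i$. These effects average to the vertex $x_i$, so they all equal $x_i$. The common output is therefore a function of the independent variables $r_1,\dots,r_n$ whose distribution remains $F(x)$ when any one of them is fixed. Apply Theorem \ref{kw}(a).
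\end{proof}

\subsection{What can be done}

A free coalition gains nothing by choosing its moves as the game unfolds, so only coalitions of fewer than $k$ players have to be held to their inputs. We do this by simulating, for each player, a referee who makes that player's moves. The referee is allowed to fail if its client belongs to a large cheating coalition, and this allowance is exactly what makes the simulation possible.

\begin{prop}\label{sufficient}
Let $t\ge n/3$. If $F$ is algebraic and is a game in which every coalition of $k=\max(1,n-2t)$ players is free, then $F$ has a bounded perfectly $t$-secure protocol.
\end{prop}
\begin{proof}
Every coalition $T$ with $|T|\ge k$ is free. Indeed, given a pure strategy of $T$ and a member $i$, choose a set of $k$ members containing $i$. Take inputs for the restriction of the strategy to that set, and keep $x_i$. This input gives weight one to every leaf consistent with the strategy of $T$.

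If $k=1$, each player privately draws a pure strategy, and the game is played on the broadcast channel, with a default move replacing any invalid message. Once its random choices are fixed, an adversary follows a pure strategy, and its view is determined by the leaf. The simulator makes these random choices, submits inputs for the resulting strategy, and reconstructs the view from the output.

Now let $k=n-2t\ge2$, so that $t<n/2$. Each player first replaces its input by a sample from an equivalent mixture of extreme inputs. It then suffices to treat extreme inputs. Each $\rho_j(y\mid\cdot)$ is an affine function on $P_j$ with maximum one, so it equals one at an extreme input. Hence $\rho_i(y\mid x_i)$, for extreme $x_i$, is a value of $F_y$ at extreme inputs, and is algebraic. An algebraic point in the convex hull of finitely many $\{0,1\}$-vectors is a mixture of them with algebraic coefficients. We may therefore assume that the distribution on pure strategies assigned to each extreme input has algebraic probabilities.

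For each player $d$, consider the family of coalitions
\be
\ZZ_d=\{Z:|Z|<k\}\ \cup\ \{Z:|Z|\le t,\ d\notin Z\}.
\ee
No three members cover all the players: one of them would contain $d$, so their sizes would total at most $(k-1)+2t=n-1$. The protocol has two phases.

\emph{Preparation.} For $d=1,\dots,n$ in turn, the players use Theorem \ref{hm} to compute the following function securely against $\ZZ_d$. Player $d$ supplies an extreme input $x_d$. Every player $j$ supplies a fresh sample $r_j$ and a fresh string of uniform bits. By Theorem \ref{kw}(b), the samples determine a list with one pure strategy for each extreme input of $d$, each correctly distributed even when any $t$ samples are fixed. The function selects the strategy for $x_d$, which consists of one bit for each node $u$ of $d$. Using the sum modulo two of the bit strings as its randomness, it writes that bit as a uniformly random sum of bits $s_{u,Z}$, indexed by $Z\in\ZZ_d$. It gives $s_{u,Z}$ to the players outside $Z$. Each of these computations runs for its fixed number of rounds, with default values wherever its instructions are undefined.

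\emph{Play.} At a node $u$ owned by $d$, the players broadcast their shares $s_{u,Z}$. A value for $s_{u,Z}$ is accepted if the players outside $Z$ who do not report that value form a member of $\ZZ_d$. At most one value is accepted, since no three members of $\ZZ_d$ cover the players. If none is accepted, zero is used. The sum of the shares is the move, and the leaf reached is the output. The honest players agree, because the moves depend only on broadcast messages.

Let $T$ be the corrupt coalition. If $T\in\ZZ_d$, the computation for $d$ may be replaced by a trusted party. Then the strategy of $d$ has the correct distribution, whatever $T$ supplies. The shares held by $T$ are uniform and independent of that strategy, because $T$ lacks $s_{u,T}$. During play the true shares are accepted, and the newly revealed shares are uniform subject to their sum giving the move. So $T$ learns nothing beyond the moves that are played.

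If $|T|<k$, this applies to every $d$. The adversary chooses $x_T$ having seen only uniform bits. The simulator provides these bits, submits $x_T$, receives a leaf, and generates the remaining shares along the path to that leaf.

If $k\le|T|\le t$, it applies to every honest $d$. In the computation for a corrupt $d$, and in the opening of its shares, the honest players use only fresh randomness and never their own inputs or strategies. The simulator can run those parts itself. Fix this randomness, the adversary's randomness, and the randomness used to simulate the shares of honest moves. The moves at the nodes of $T$ are then determined by the preceding moves, so they form a pure strategy of $T$. This strategy is independent of the honest strategies, and the adversary's view is determined by the leaf. Since $T$ is free, the simulator can submit inputs for this strategy and reconstruct the view from the output.
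\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Proposition \ref{necessary}. Together with Proposition \ref{algebraic}, it gives necessity in (b). Sufficiency for $t\ge n/3$ is Proposition \ref{sufficient}.

Finally, let $t<n/3$ and let $F$ be algebraic. As before, we may restrict to extreme inputs. By Theorem \ref{kw}(b), samples $r_1,\dots,r_n$ determine a list of outputs, one for each tuple $x$ of extreme inputs, distributed as $F(x)$ even when any $t$ samples are fixed. Use Theorem \ref{hm} to compute the entry for $x$ from the pairs $(x_i,r_i)$. The samples of the corrupt players have no influence on the distribution of the result, so the simulator submits only their inputs $x_T$.
\end{proof}

\section{Applications to Coins, Votes, and Auctions}\label{apps}

We return first to Alice, Bob and Carol. Their difficulty does not depend on the definition of security by simulation.

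\begin{cor}
Let $t\ge n/3$. Suppose that, against every adversary controlling at most $t$ players, the honest players halt with probability one and output a common bit that equals $1$ with probability exactly $\alpha$. Then $\alpha$ is $0$ or $1$.
\end{cor}
\begin{proof}
Merge the players into three parts of size at most $t$. The proof of Proposition \ref{nocoin} applies, with each $P_i$ a single point.
\end{proof}

In particular, three people playing mental poker cannot turn up even one random card with perfect security if one of them may cheat actively. Voting fares no better.

\begin{cor}
Let $t\ge n/3$. A functionality with $m$ outputs and a perfectly $t$-secure protocol depends on the inputs of at most $m-1$ players. A functionality with two outputs has such a protocol if and only if it depends on the input of one player, and that player can force either output.
\end{cor}
\begin{proof}
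Apply Theorem \ref{main}, noting that a binary tree with $m$ leaves has $m-1$ internal nodes.
\end{proof}

This rules out parity, majority, conjunction and equality testing. Some useful functions remain. Consider a first-price auction with finitely many prices, optional bids, and ties broken in a fixed order, in which the winner and the price are announced. It is the game in which the price descends and the players are asked in turn whether they accept. Every strategy acts like a bid or like declining to bid, so the auction is perfectly secure for every $t$. The second-price auction with at least three bidders and at least three prices has no perfectly secure protocol for any $t\ge n/3$, because the bids that produce a given winner and price need not form a box.

The dependence on $t$ in Theorem \ref{main} is real.

\begin{cor}
For each integer $t$ with $n/3\le t\le(n-2)/2$, some deterministic function has a perfectly $t$-secure protocol and no perfectly $(t+1)$-secure protocol. If $F$ has a perfectly $t$-secure protocol for one $t\ge(n-1)/2$, then it has one for every $t<n$.
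\end{cor}
\begin{proof}
For the second statement, we have $t\ge n/3$ and $k=1$, and playing the game in public is secure against every coalition.

For the first, let $k=n-2t\ge2$. Players $1,\dots,n-1$ announce one bit each, in order. The input of each is an arbitrary rule giving its bit in terms of the earlier ones. The input of player $n$ is a set of at most $2^{n-k}$ strings of length $n-1$. The output is the announced string, together with a bit saying whether it lies in that set.

Coalitions without player $n$ are free. For a coalition of $m$ players that includes player $n$, exactly $2^{n-m}$ strings are consistent with any given pure strategy. Such a coalition is therefore free exactly when $m\ge k$. Apply Theorem \ref{main} and Remark \ref{intrinsic}.
\end{proof}

\appendix

\section{Results Used from the Literature}\label{quoted}

Let $r_1,\dots,r_n$ be independent random variables with finite supports. A function of them is \emph{$t$-robust} if its distribution is unchanged when any $t$ of the variables are fixed at any values in their supports.

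\begin{thm}[Kopp and Wiltshire-Gordon \cite{KW}]\label{kw}
(a) A $1$-robust function takes each of its values with algebraic probability. (b) If $1\le t<n/2$, every finite distribution with algebraic probabilities is the distribution of a $t$-robust function of suitable $r_1,\dots,r_n$.
\end{thm}

\begin{thm}[Hirt and Maurer \cite{HM}]\label{hm}
Let $\ZZ$ be a family of coalitions, closed under taking subsets, no three of which cover all the players. Every deterministic function on a finite domain, with a separate private output for each player, has a bounded protocol that is perfectly secure against every active adversary whose coalition lies in $\ZZ$.
\end{thm}

The threshold case $t<n/3$ is due to \cite{BGW}; see \cite{CDN} for a textbook treatment. When such protocols are run one after another inside a larger protocol, each may be replaced in the analysis by a trusted party \cite{canetti}.

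\begin{thm}[Gallai \cite{gallai}; see also \cite{GS}]\label{gallai}
Color the edges of a finite complete graph with at least two vertices so that no triangle has three different colors. Then the vertices can be partitioned into at least two nonempty blocks so that all edges between any two given blocks have the same color, and at most two colors in total occur between blocks.
\end{thm}

\end{document}
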